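\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\re}{Re}

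\begin{document}
\title[The Lyapunov spectrum of noisy random networks]{Genus expansion and the full Lyapunov spectrum of noisy random recurrent neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution of the Lyapunov exponents of discrete-time recurrent neural networks with Gaussian weights and additive noise, sending time to infinity before the number of neurons.

We start from the genus expansion for network Jacobians and make it uniform in the derivatives of the activation, so that it applies along a trajectory generated by the same weights. We then prove two facts for every leak, gain and positive noise level. Sums of Lyapunov exponents are approximated at finite time uniformly in the size of the network, and the stationary state obeys dynamical mean-field theory.

Without leak, this gives the spectrum in closed form at every gain and every positive noise level. With leak, it proves the single-site formula that Clark recently derived by the cavity method, provided that the mean-field equation has a unique solution. We verify this condition for weak leak and for strong noise.
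\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Random recurrent networks and their Lyapunov exponents}

Sompolinsky, Crisanti and Sommers \cite{SCS} predicted that a large network of randomly coupled neurons becomes chaotic above a critical gain. They computed the largest Lyapunov exponent by dynamical mean-field theory, and left the distribution of all the exponents as an open problem. Molgedey, Schuchhardt and Schuster \cite{MSS} adapted their computation to discrete time and additive noise. The full spectrum was later studied by Engelken, Wolf and Abbott \cite{EWA}, through simulations and random matrix approximations.

Very recently, Clark \cite{Clark} used the cavity method to derive single-site equations for the spectrum of the time-discretised network, and Wang and Dai \cite{WD} obtained overlapping mean-field results. These are physics derivations. Clark identifies his main assumption as an exchange of the large-size limit with the removal of a regularisation.

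\bigskip

The difficulty lies in the order of limits. Lyapunov exponents are defined at infinite time for a fixed number $N$ of neurons. Rigorous mean-field theory \cite{BG,MS} treats bounded times and initial states independent of the weights, and the two limits need not commute \cite{SC}. A finite network might settle in an attractor that mean-field theory does not see. Even if it does not, the directions expanded in one time window might be contracted in the next, since the same weight matrix is used at every step.

We exclude both possibilities in the presence of noise. Our point of departure is the work of Mu\c{c}a Cirone, Hamdan and Salvi \cite{MHS} on feed-forward networks. They write the moments of the Jacobian as values of decorated cycles and apply Wick's principle, after which only the pairings that collapse the graph to a tree survive. We apply this idea to the Jacobians along a stationary trajectory.

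\subsection{Main results}

Fix $a\in[0,1)$, $g>0$ and $\sigma>0$, and let $\varphi=\tanh$. Let $W=W_N$ be an $N\times N$ matrix with i.i.d.\ $\cN(0,g^2/N)$ entries. The network is the Markov chain
\begin{equation}\label{eq:net}
x_{t+1}=ax_t+W\varphi(x_t)+\sigma\xi_{t+1},
\end{equation}
where the $\xi_t$ are independent standard Gaussian vectors. The case $a=0$ (no leak) is the model of \cite{MSS}. The choice $a=1-\delta$, $g=\delta g_0$ is the Euler scheme with step $\delta$ and gain $g_0$ studied in \cite{EWA,Clark}, with noise added.

Given $W$, the chain has a positive transition density and an inward drift. It therefore has a unique stationary version $(x_t)_{t\in\bZ}$, which is ergodic. Put
\[
D_t=\diag\varphi'(x_t),\qquad M_t=a+WD_t,\qquad J_T=M_{T-1}\cdots M_0 .
\]
The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_N$ are the almost sure limits of $T^{-1}\log s_j(J_T)$, where $s_j$ is the $j$-th singular value. They depend only on $W$. We write $F_N(\lambda)=N^{-1}\#\{j:\lambda_j\le\lambda\}$.

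\begin{theorem}[Lyapunov spectrum without leak]\label{thm:noleak}
Let $a=0$, and let $g,\sigma>0$ be arbitrary. For $Z\sim\cN(0,1)$, let $q$ be the unique solution of $q=\sigma^2+g^2\E\varphi(\sqrt qZ)^2$, and put $D=\varphi'(\sqrt qZ)$. Then almost surely, for every $\alpha\in(0,1)$, the exponent $\lambda_{\lceil\alpha N\rceil}$ converges as $N\to\infty$ to the unique solution $\lambda$ of
\begin{equation}\label{eq:closed}
\E\Big\{\frac{g^2D^2}{e^{2\lambda}+\alpha g^2D^2}\Big\}=1 .
\end{equation}
Moreover,
\[
\frac1N\sum_{j=1}^N\max(\lambda_j,0)\longrightarrow\frac12\max_{\alpha\ge0}\big\{\E\log(1+\alpha g^2D^2)-\alpha\big\}.
\]
\end{theorem}
\begin{proof}
This is deduced from Theorem \ref{thm:leak} in Section \ref{sec:noleak}.
\end{proof}

Equation \eqref{eq:closed} is what the formula of Newman \cite{Newman} and Kargin \cite{Kargin} would give if the weights were drawn afresh at each step. Their results need independent or free factors. Here every factor contains the same matrix $W$, which also drives the $D_t$.

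\bigskip

With leak, the spectrum depends on the correlations of a neuron in time. A \emph{kernel} is a symmetric real array indexed by pairs of times. Set
\[
(\nabla Q)_{st}=Q_{s+1,t+1}-aQ_{s+1,t}-aQ_{s,t+1}+a^2Q_{st}.
\]
If $Q$ is the covariance of $(X_t)$, then $\nabla Q$ is that of $(X_{t+1}-aX_t)$. Let $\cS$ be the set of laws of centred Gaussian sequences $(X_t)_{t\in\bZ}$ whose covariance $Q$ is bounded and solves the \emph{mean-field equation}
\begin{equation}\label{eq:dmft}
(\nabla Q)_{st}=\sigma^2\mathbf 1_{s=t}+g^2\,\E\{\varphi(X_s)\varphi(X_t)\}.
\end{equation}

Given such a sequence, consider on $\ell^2(\bZ)$ the shift $(\sS v)_t=v_{t+1}$ and the operators $\sA=e^\lambda\sS-a$ and $\sD=\diag(\varphi'(X_t))$. For $\eta>0$, the \emph{single-site equations} for two bounded deterministic operators $\Sigma_1,\Sigma_2\succeq0$ are
\begin{equation}\label{eq:site}
\begin{gathered}
\sG=\begin{pmatrix}\eta+\Sigma_1&\sA\\-\sA^\top&\eta+\sD\Sigma_2\sD\end{pmatrix}^{-1},\\
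\Sigma_1=g^2\E\{\sD\sG_{22}\sD\},\qquad\Sigma_2=g^2\E\{\sG_{11}\}.
\end{gathered}
\end{equation}
They have a unique solution (Lemma \ref{lem:site}), and we put $f(\lambda,\eta)=e^\lambda\,\E[\sG_{21}]_{1,0}$.

\begin{theorem}[Lyapunov spectrum with leak]\label{thm:leak}
Suppose that $\cS$ has a single element. Then almost surely $F_N$ converges weakly to a deterministic distribution function $F$, and at every continuity point of $F$,
\[
F(\lambda)=\lim_{\eta\downarrow0}f(\lambda,\eta).
\]
The hypothesis holds if $0\le a\le a_0$, for some $a_0=a_0(g,\sigma)>0$. It also holds for any $a\in[0,1)$ if $\sigma\ge2g/(1-a)$.
\end{theorem}
\begin{proof}
See Section \ref{sec:remove} for the limit and Proposition \ref{prop:unique} for the hypothesis.
\end{proof}

Up to normalisation, \eqref{eq:site} is the single-site problem of \cite{Clark}, here driven by the mean-field process of the noisy network. The formula is thus due to Clark, and our contribution is its proof. We know of no earlier proof that the Lyapunov spectrum of a chaotic random recurrent network converges.

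\bigskip

Both theorems rest on the next result, which has no uniqueness hypothesis.

\begin{theorem}[Exchange of limits]\label{thm:exchange}
Let $a\in[0,1)$ and $g,\sigma>0$ be arbitrary. The following holds for almost every sequence $(W_N)$.
\begin{enumerate}
\item There is $C=C(a,g,\sigma)$ such that for all large $N$, all $k\le N$ and all $T\ge1$,
\[
0\le\frac1T\,\E\log\norm{{\wedge^k}J_T}-(\lambda_1+\dots+\lambda_k)\le\frac{CN}{T}.
\]
\item Fix $\ell\geq 1$. The bounded-Lipschitz distance from the empirical law of the $N$ vectors $([x_1]_i,\dots,[x_\ell]_i)$ to the set of corresponding marginals of elements of $\cS$ tends to zero in probability.
\end{enumerate}
Here expectation and probability refer to the stationary chain, with $W$ fixed.
\end{theorem}
\begin{proof}
The two parts are proved in Sections \ref{sec:finite} and \ref{sec:stationary}.
\end{proof}

\subsection{Overview of our method}

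\subsubsection{Cycles with arbitrary inputs}
In \cite{MHS}, trees attached to a cycle record how the derivatives of the activation depend on the weights. In the stationary state these trees would be infinitely deep. We replace them by arbitrary vertex inputs, and show that the genus expansion holds for all inputs simultaneously. Summing the surviving pairings produces \eqref{eq:site}.

\subsubsection{Gluing time windows}
A minor of $J_T$ is affine in each entry of each $D_t$. Two noisy steps between two windows therefore put the windows in general position, up to a factor $e^{CN}$ that does not depend on their lengths.

\subsubsection{Excluding other attractors}
Averaging over the noise gives a deterministic orbit from each initial state. We prove that this orbit is recurrent in the large-$N$ limit. A first moment bound on closed trajectories then forces it to be Gaussian.

\subsection{Possible generalizations}
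Three cases are not settled here. First, we have not proved that \eqref{eq:dmft} has a unique solution for all parameters. This deterministic question is the only obstacle to Theorem \ref{thm:leak} in the remaining cases. Second, our constants degenerate as $\sigma\to0$, so noiseless networks are not covered, although one may let $\sigma\to0$ in \eqref{eq:closed} afterwards. Third, the gluing argument needs discrete time.

\subsection{Notation and nomenclature}
For $v\in\bR^N$, we write $|v|$ for the Euclidean norm, $\norm v=|v|/\sqrt N$, and $\av v$ for the average of the entries. For matrices, $\norm{\cdot}$ is the operator norm, $\wedge^k$ the $k$-th exterior power, $\odot$ the entrywise product and $\preceq$ the positive semidefinite order. Scalar functions act entrywise on vectors, and $Z$ is a standard Gaussian. Constants $C$ may change from line to line and never depend on $N$. The $W_N$ may be coupled in any way.

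On bounded kernels, $\nabla$ has the order-preserving inverse
\[
(\cL Q)_{st}=\sum_{i,j\ge0}a^{i+j}Q_{s-1-i,\,t-1-j}.
\]

\section{Genus expansion with weight-dependent inputs}\label{sec:genus}

Consider a word $w=W^{\epsilon_1}\diag(d_1)\cdots W^{\epsilon_n}\diag(d_n)$, with $\epsilon_j\in\{1,\top\}$ and $d_j\in[0,1]^N$. In the language of \cite{MHS}, $\Tr w$ is the value of a product graph $G$. This graph is a cycle whose $n$ edges have input $W$ and are oriented according to the $\epsilon_j$, and whose vertices have inputs $d_j$.

\begin{definition}
For a pairing $\pi$ of the edges of $G$, let $G_\pi$ be obtained by gluing paired edges along their orientation. Each vertex $v$ of $G_\pi$ carries the entrywise product $d_v$ of the inputs merged into it. We call $\pi$ \emph{atomic} if $G_\pi$ is a tree, and set
\[
\mathfrak m(w)=g^n\sum_{\pi\text{ atomic}}\ \prod_{v\in V(G_\pi)}\av{d_v}.
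\]
\end{definition}

The atomic pairings of a cycle are the non-crossing ones that match each $W$ with a $W^\top$.

\begin{proposition}[Uniform genus expansion]\label{prop:genus}
Almost surely, for every $n$ and $\epsilon_1,\dots,\epsilon_n$,
\[
\sup_{d_1,\dots,d_n\in[0,1]^N}\big|N^{-1}\Tr w-\mathfrak m(w)\big|\longrightarrow0 .
\]
\end{proposition}
\begin{proof}
For fixed inputs, Wick's principle gives
\[
\E\{N^{-1}\Tr w\}=g^n\sum_\pi N^{|V(G_\pi)|-n/2-1}\prod_{v\in V(G_\pi)}\av{d_v}.
\]
The graph $G_\pi$ is connected and has $n/2$ edges. The exponent of $N$ is thus zero for trees and at most $-1$ otherwise, so the expectation is $\mathfrak m(w)+\mathcal O(1/N)$ uniformly.

On the convex set $\{\norm W\le3g\}$, the map $W\mapsto N^{-1}\Tr w$ is $CN^{-1/2}$-Lipschitz for the Frobenius norm. Compose it with the projection onto this set. By the exponential tail bound for $\norm W$, this changes the expectation by $o(1)$ uniformly, and almost surely changes nothing for large $N$. The entries of $W$ have variance $g^2/N$, so Gaussian concentration bounds the probability of a deviation $\varepsilon$ by $2e^{-c\varepsilon^2N^2}$.

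A grid of mesh $\varepsilon$ in $[0,1]^{nN}$ has $e^{\mathcal O(N)}$ points. Rounding the inputs to it changes $N^{-1}\Tr w$ and $\mathfrak m(w)$ by $\mathcal O(\varepsilon)$. A union bound and the Borel--Cantelli lemma finish the proof.
\end{proof}

For fixed inputs this is Voiculescu's asymptotic freeness \cite{Voi}. Making it uniform through concentration at speed $N^2$ is a known device, used for example in \cite{JK}. We need one more property of the weights. The proofs of Lemmas \ref{lem:minors}--\ref{lem:damp} are in Section \ref{sec:aux}.

\begin{lemma}\label{lem:minors}
There is $C=C(g)$ such that almost surely, for all large $N$, we have $\norm W\le3g$ and every minor of $W$ has absolute value at least $e^{-CN}$.
\end{lemma}

From now on we fix a sequence $(W_N)$ that satisfies these two results and countably many instances of Lemmas \ref{lem:shadow} and \ref{lem:first} below, and take $N$ large. Put $R=(3g+2\sigma)/(1-a)$. The expansion $x_t=\sum_{j\ge0}a^j(W\varphi(x_{t-1-j})+\sigma\xi_{t-j})$ gives
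\begin{equation}\label{eq:apriori}
\E\norm{x_t}^4\le C,\qquad\bP(\norm{x_t}\le R)\to1 .
\end{equation}

\section{Finite-time approximation of the exponents}\label{sec:finite}

A polynomial is \emph{multi-affine} if it has degree at most one in each variable. Let $|P|_\infty$ denote the largest absolute value of a coefficient of $P$.

\begin{lemma}\label{lem:anti}
There is an absolute constant $C$ such that every non-zero multi-affine polynomial $P$ in $n$ variables satisfies
\[
\int_{\bR^n}|P(\varphi'(x))|^{-1/4}e^{-|x|^2/2}\,\mathrm dx\le C^n|P|_\infty^{-1/4}.
\]
\end{lemma}

The transition density of \eqref{eq:net} is at most $e^{CN}$, and hence so is the stationary density. The polynomial $\det(a+W\diag d)$ is multi-affine and has $\det W$ as a coefficient. Lemmas \ref{lem:minors} and \ref{lem:anti} then give $\E\{|\det M_t|^{-1/4}e^{-|x_t|^2/2}\}\le e^{CN}$. By Markov's inequality, \eqref{eq:apriori} and $\norm{M_t}\le1+3g$, it follows that
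\begin{equation}\label{eq:det}
\E\big\{(N^{-1}\log|\det M_t|)^2\big\}\le C .
\end{equation}
Since $|\det J_T|^{k/N}\le\norm{\wedge^kJ_T}\le e^{CNT}$, the variables $N^{-1}\log\norm{\wedge^kJ_T}$ are bounded in $L^2$ for fixed $T$. Also $\lambda_1\le C$ and $N^{-1}\sum_j\lambda_j\ge-C$, so the $F_N$ are tight.

\begin{proof}[Proof of Theorem \ref{thm:exchange}(1)]
Let $b_T=\E\log\norm{\wedge^kJ_T}$. The subadditive ergodic theorem gives $\lambda_1+\dots+\lambda_k=\lim b_T/T=\inf b_T/T$, which is the first inequality. We claim that
\begin{equation}\label{eq:super}
b_{S+T+2}\ge b_S+b_T-CN .
\end{equation}
Iterating \eqref{eq:super} gives $\lambda_1+\dots+\lambda_k\ge(b_T-CN)/(T+2)$. As $b_T\le CNT$, the second inequality follows.

To prove the claim, write $J_{S+T+2}=AM_{S+1}M_SB$ and condition on all $x_t$ with $t\notin\{S,S+1\}$. This fixes $A$ and $B$. The norm of a $k$-th exterior power is at most $2^N$ times the largest $k\times k$ minor. We can therefore choose index sets $I,U',U,I'$ of size $k$ with
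\[
|\det(AW)_{IU'}|\ge2^{-N}\norm{\wedge^k(AW)},\qquad|\det B_{UI'}|\ge2^{-N}\norm{\wedge^kB}.
\]
Consider
\[
P(d,d')=\det\big(A(a+W\diag d')(a+W\diag d)B\big)_{II'}.
\]
Each variable enters the matrix through a term of rank one, so $P$ is multi-affine. Its part of degree $k$ in both $d$ and $d'$ is obtained by setting $a=0$. By the Cauchy--Binet formula, one of its coefficients is then
\[
\det(AW)_{IU'}\,\det W_{U'U}\,\det B_{UI'}.
\]
Lemma \ref{lem:minors} bounds the middle factor from below. It also gives $\norm{\wedge^kW^{-1}}=\norm{\wedge^{N-k}W}/|\det W|\le e^{CN}$. Hence
\[
|P|_\infty\ge e^{-CN}\norm{\wedge^kA}\,\norm{\wedge^kB}.
\]

Let $p_3$ be the three-step transition density. The conditional density of $(x_S,x_{S+1})$ is at most $e^{CN}/p_3(x_{S-1},x_{S+2})$. Lemma \ref{lem:anti} and Jensen's inequality give
\[
\tfrac14\,\E\log\frac{|P|_\infty}{|P(\varphi'(x_S),\varphi'(x_{S+1}))|}\le CN+\E|x_0|^2-\E\log p_3(x_{S-1},x_{S+2}).
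\]
The last term, with its sign, is a conditional differential entropy. Comparison with the standard Gaussian bounds it by $\frac N2\log2\pi+\frac12\E|x_0|^2$, so the right-hand side is at most $CN$. The denominator on the left is the absolute value of a minor of $J_{S+T+2}$, and \eqref{eq:super} follows by stationarity.
\end{proof}

\section{Mean-field theory of the stationary state}\label{sec:stationary}

\subsection{Averaged orbits}

We use a slightly more general system. Fix $1$-Lipschitz functions $\phi_t:\bR\to[-1,1]$ and numbers $\sigma_t\ge0$. For $m_1\in\bR^N$, let
\begin{equation}\label{eq:aux}
y_1=m_1+\sigma_1\xi_1,\qquad y_{t+1}=ay_t+W\phi_t(y_t)+\sigma_{t+1}\xi_{t+1}.
\end{equation}

\begin{definition}
To any sequence $m=(m_t)_{t\ge1}$ in $\bR^N$ we attach a centred scalar Gaussian sequence $(U_t)$, defined recursively. The variable $U_1\sim\cN(0,\sigma_1^2)$ is independent of the increments $U_{t+1}-aU_t$, and these have covariance $\sigma_{t+1}^2\mathbf 1_{s=t}+g^2\Gamma_{st}$, where
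\[
\Gamma_{st}=\big\langle\Cov\big(\phi_s(m_s+U_s),\phi_t(m_t+U_t)\big)\big\rangle .
\]
Put $\Psi_t=\E\phi_t(m_t+U_t)\in\bR^N$. The \emph{averaged orbit} from $m_1$ is the unique sequence with $m_{t+1}=am_t+W\Psi_t$.
\end{definition}

An averaged orbit with $\norm{m_1}\le R$ has $\norm{m_t}\le R$ for all $t$. Let $\mathbf U$ be the sequence in $\bR^N$ whose $N$ coordinates are independent copies of $U$. The next lemma allows the initial state to depend on $W$.

\begin{lemma}\label{lem:shadow}
Fix $n$, the $\phi_t$ and the $\sigma_t$. Let $\Phi=\Phi_N(m,y)$ be deterministic functions of the first $n$ terms of $m$ and $y$ that are Lipschitz, uniformly in $N$, for the norm $\sum_t(\norm{m_t}+\norm{y_t})$. Then for almost every $(W_N)$,
\[
\sup_{\norm{m_1}\le R}\E_\xi\big|\Phi(m,y)-\E\Phi(m,m+\mathbf U)\big|\longrightarrow0,
\]
where $y$ solves \eqref{eq:aux} and $m$ is the averaged orbit from $m_1$.
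\end{lemma}

The second lemma bounds the weight of atypical closed trajectories. It is a periodic form of the annealed computation in \cite{BG,MS}, and plays the role that the Kac--Rice formula plays for equilibria \cite{WT}.

Let $\sigma_1,\dots,\sigma_n>0$, and let $p_\sigma$ be the density of $\cN(0,\sigma^2\mathrm{Id}_N)$. For $y\in(\bR^N)^n$, with indices taken modulo $n$, put $h_t=y_{t+1}-ay_t$ and
\begin{gather*}
\cZ(\mathrm dy)=\prod_{t=1}^np_{\sigma_{t+1}}\big(h_t-W\phi_t(y_t)\big)\,\mathrm dy,\\
K(y)_{st}=\sigma_{t+1}^2\mathbf 1_{s=t}+g^2\av{\phi_s(y_s)\odot\phi_t(y_t)}.
\end{gather*}
We write $\gamma_K$ for $\cN(0,K)$.

\begin{lemma}\label{lem:first}
Let $u:\bR^n\to\bR$ be bounded and continuous. For almost every $(W_N)$ and every $b\in\bR$,
\[
\limsup_N\frac1N\log\cZ\big\{\av{u(h)}>\log\gamma_{K(y)}(e^u)+b\big\}\le-b-\log(1-a^n).
\]
\end{lemma}

The third lemma says that a part of the fluctuations cannot persist unless the noise feeds it. Put $\psi_v(x)=\E\varphi(x+\sqrt vZ)$, which is Lipschitz in $(x,v)$. For a real random sequence $c$ and kernels $0\preceq w\preceq\Delta$, let $V\sim\cN(0,w)$ be independent of $c$, and define
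\[
\cC_{c,\Delta}(w)_{st}=g^2\,\E\Cov\big(\psi_{\Delta_{ss}-w_{ss}}(c_s+V_s),\,\psi_{\Delta_{tt}-w_{tt}}(c_t+V_t)\,\big|\,c\big).
\]
Each entry is continuous in the law of $c$ and the entries of $w$ and $\Delta$. Expanding in Hermite polynomials gives
\begin{equation}\label{eq:hermite}
\cC_{c,\Delta}(w)=\sum_{k\ge1}A_k\odot w^{\odot k},\qquad[A_k]_{st}=\frac{g^2}{k!}\E\big\{\psi^{(k)}_{\Delta_{ss}}(c_s)\psi^{(k)}_{\Delta_{tt}}(c_t)\big\}.
\end{equation}
Each $A_k$ is positive semidefinite, so $\cC_{c,\Delta}$ preserves order by Schur's product theorem.

\begin{lemma}\label{lem:damp}
Let $0\preceq w\preceq\Delta$ be bounded kernels on $\bZ$. If $\nabla\Delta=\sigma^2\mathrm{Id}+\cC_{c,\Delta}(\Delta)$ and $\nabla w=\cC_{c,\Delta}(w)$, then $w=0$.
\end{lemma}

\subsection{Limit orbits}

Take averaged orbits $m^N$ of the network itself ($\phi_t=\varphi$, $\sigma_t=\sigma$) with $\norm{m^N_1}\le R$, along any subsequence of $N$. Let $\Delta^N$ be the covariance of the attached Gaussian sequence. Its entries are at most $(\sigma^2+g^2)/(1-a)^2$ in absolute value. Along a further subsequence:
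\begin{itemize}
\item the empirical law of the $N$ coordinate sequences of $m^N$ converges to the law of a real random sequence $(m_t)_{t\ge1}$ with $\E m_t^2\le R^2$;
\item $\Delta^N_{st}\to\Delta_{st}$ and $\norm{m_s^N-m_t^N}\to d(s,t)$ for all $s,t$.
\end{itemize}
We call $(m,\Delta,d)$ a \emph{limit orbit}. Extending $m$ and $\Delta$ by zero to time $0$, we have
\begin{equation}\label{eq:Delta}
\nabla\Delta=\sigma^2\mathrm{Id}+\cC_{m,\Delta}(\Delta)\qquad\text{on times }t\ge0 .
\end{equation}

Fix $r\ge1$. We follow the effect of the noise injected at time $r$ alone. Let $P$ be the kernel that vanishes when either time is less than $r$ and solves
\[
(\nabla P)_{st}=\sigma^2\mathbf 1_{s=t=r-1}+\cC_{m,\Delta}(P)_{st}.
\]
If $0\preceq P\preceq\Delta$ up to time $t$, then $0\preceq\nabla P\preceq\nabla\Delta$ up to time $t$, and so $0\preceq P\preceq\Delta$ up to time $t+1$. Thus $P$ is well defined. Any limit of $(m,\Delta,P)$ under time shifts tending to infinity satisfies the hypotheses of Lemma \ref{lem:damp}. Therefore
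\begin{equation}\label{eq:P0}
P_{tt}\to0\qquad(t\to\infty).
\end{equation}
With $V\sim\cN(0,P)$ independent of $m$, define for $s,t\ge r$
\begin{gather*}
Y_t=m_t+V_t,\qquad H_t=Y_{t+1}-aY_t,\\
G_t=\psi_{\Delta_{tt}-P_{tt}}(Y_t),\qquad K_{st}=g^2\E\{G_sG_t\}.
\end{gather*}

\begin{proposition}[Entropy bound]\label{prop:entropy}
There is $C=C(a,g,\sigma)$ such that, for every limit orbit and every $r$, the law $\mu$ of $(H_t)_{t\ge r}$ has relative entropy
\[
\KL(\mu\,|\,\gamma_K)\le C\liminf_{n\to\infty}d(r,n).
\]
\end{proposition}
\begin{proof}
Fix a bounded Lipschitz function $u$ of finitely many coordinates, and take $n$ so large that these have index at most $n-2$. Let $\varepsilon>0$ be rational. Run \eqref{eq:aux} on the times $r,\dots,n$, starting from $m_r^N$. Use noise amplitude $\sigma$ at time $r$, zero at time $n$, and $\varepsilon$ in between. Take $\phi_t=\psi_{v_t}$, where $v_t\geq0$ is rational and within $\varepsilon$ of $\Delta_{tt}-P_{tt}$.

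Write $o(1)$ for errors that vanish as $N\to\infty$ and then $\varepsilon\to0$. We have $\E\psi_{\Delta_{tt}-P_{tt}}(x+V_t)=\psi_{\Delta_{tt}}(x)$ for every $x$. By induction on $t$, the averaged orbit of this system is therefore within $o(1)$ of $m^N$, and its covariance is within $o(1)$ of $P$. Lemma \ref{lem:shadow} then provides an event of probability at least $1/2$ on which
\begin{gather*}
\av{u(h)}=\E u(H)+o(1),\qquad K(y)_{st}=K_{st}+o(1)\quad(s,t\le n-2),\\
\norm{y_r-m_r^N}\le2\sigma,\qquad\norm{y_n-m_r^N}\le\beta+o(1),
\end{gather*}
where $\beta=d(r,n)+\sqrt{P_{nn}}\le C$.

Compare the law of $(y_r,\dots,y_{n-1})$ with the measure $\cZ$ of period $n-r$. Their densities differ in one factor, which is $p_\sigma(y_r-m_r^N)$ for the first and $p_\sigma(y_r-y_n)$ for the second. The event above thus has $\cZ$-measure at least
\[
\tfrac12\exp\big(-N(4\sigma\beta+\beta^2+o(1))/2\sigma^2\big).
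\]
Lemma \ref{lem:first} now forces
\[
\E u(H)-\log\gamma_K(e^u)\le C\beta-\log(1-a^{n-r}).
\]
Take the lower limit in $n$ and use \eqref{eq:P0}. By the Donsker--Varadhan formula, the supremum of the left-hand side over a fixed countable family of functions $u$ is the relative entropy.
\end{proof}

We use this bound twice. Its finiteness gives recurrence, and recurrence then makes it small.

\begin{proposition}[Recurrence]\label{prop:recur}
For every limit orbit, the pseudometric $d$ is totally bounded.
\end{proposition}
\begin{proof}
Take $r=1$. Since $d\le2R$, Proposition \ref{prop:entropy} gives $\mu\ll\gamma_K$. Regard
\[
\tilde Y_t=\sum_{j=1}^{t-1}a^{t-1-j}H_j
\]
as a function of the sequence $H$. Under $\gamma_K$ it is Gaussian with bounded variance. On the original probability space it equals $Y_t-a^{t-1}Y_1$, so $\tilde Y_t-m_t\to0$ in $L^2$ by \eqref{eq:P0}.

We first show that $\{G_t\}$ is precompact in $L^2$. Let $n_k\to\infty$. Passing to a subsequence, we may assume for all $s,t\in\bZ$ that
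\begin{gather*}
\Delta_{s+n_k,t+n_k}\to\bar\Delta_{st},\qquad\tilde Y_{t+n_k}\to c_t\ \text{ weakly in }L^2(\gamma_K),\\
\Cov_{\gamma_K}(\tilde Y_{s+n_k}-c_s,\tilde Y_{t+n_k}-c_t)\to w_{st}.
\end{gather*}
The differences $\tilde Y_{t+n_k}-c_t$ tend weakly to zero in the Gaussian Hilbert space of $\gamma_K$. Hence under $\gamma_K$ they converge in law, jointly with $(H,c)$, to a sequence $V'\sim\cN(0,w)$ independent of $(H,c)$. The same holds under $\mu$, as one sees by approximating $\mathrm d\mu/\mathrm d\gamma_K$ in $L^1(\gamma_K)$ by bounded continuous functions of finitely many coordinates.

Put $\tilde\Delta=\bar\Delta+w$. We have $G_{t+n_k}-\psi_{\bar\Delta_{tt}}(\tilde Y_{t+n_k})\to0$ in $L^2$. So $G_{t+n_k}$ converges weakly to $\bar G_t=\psi_{\tilde\Delta_{tt}}(c_t)$, and
\[
g^2\E\{(G_{s+n_k}-\bar G_s)(G_{t+n_k}-\bar G_t)\}\to\cC_{c,\tilde\Delta}(w)_{st}.
\]
By the definition of $K$, the map $gG_t\mapsto H_t\in L^2(\gamma_K)$ extends to an isometry of closed linear spans. Since $H_t=\tilde Y_{t+1}-a\tilde Y_t$, the limit above also equals $(\nabla w)_{st}$. Thus $\nabla w=\cC_{c,\tilde\Delta}(w)$.

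Passing to the limit in \eqref{eq:Delta} gives $\nabla\bar\Delta=\sigma^2\mathrm{Id}+\cC_{c+V',\bar\Delta}(\bar\Delta)$. Adding the two equations and using the law of total covariance, we get $\nabla\tilde\Delta=\sigma^2\mathrm{Id}+\cC_{c,\tilde\Delta}(\tilde\Delta)$. Lemma \ref{lem:damp} yields $w=0$, so $G_{n_k}\to\bar G_0$ strongly.

By \eqref{eq:P0}, the variables $\Psi_t=\psi_{\Delta_{tt}}(m_t)$ also form a precompact set in $L^2$. For $s,t>l$, the recursion defining $m^N$ gives
\[
d(s,t)\le2Ra^l+3g\sum_{j=1}^la^{j-1}\norm{\Psi_{s-j}-\Psi_{t-j}}_{L^2},
\]
and total boundedness follows.
\end{proof}

\begin{proposition}\label{prop:gauss}
Let $(m,\Delta,d)$ be a limit orbit, and let $U\sim\cN(0,\Delta)$ be independent of $m$. Every limit in law of $(m_{t+n}+U_{t+n})_t$ along a sequence $n\to\infty$ belongs to $\cS$. In particular, $\cS$ is not empty.
\end{proposition}
\begin{proof}
Along a subsequence, the shifts of $m$ converge in law to some $(c_t)_{t\in\bZ}$, and those of $\Delta$ converge to some $\bar\Delta$. Put
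\[
\bar K_{st}=g^2\E\{\psi_{\bar\Delta_{ss}}(c_s)\psi_{\bar\Delta_{tt}}(c_t)\}.
\]
Given $\varepsilon>0$, Proposition \ref{prop:recur} provides $r$ with $\liminf_nd(r,n)\le\varepsilon$. For this $r$, \eqref{eq:P0} shows that the shifts of $H$ converge in law to $(c_{t+1}-ac_t)_t$, and those of $K$ converge to $\bar K$. By Proposition \ref{prop:entropy} and lower semicontinuity, each finite marginal of $(c_{t+1}-ac_t)_t$ has relative entropy at most $C\varepsilon$ with respect to that of $\gamma_{\bar K}$.

As $\varepsilon$ is arbitrary, these increments have law $\gamma_{\bar K}$. Since $c$ is bounded in $L^2$, it is itself centred Gaussian. Let $X$ be the sum of $c$ and an independent $\cN(0,\bar\Delta)$ sequence. Its covariance satisfies $\nabla Q=\bar K+\sigma^2\mathrm{Id}+\cC_{c,\bar\Delta}(\bar\Delta)$, which is \eqref{eq:dmft}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}(2)]
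For a law on sequences, let $\rho_t\in[0,2]$ be the distance in the statement, computed from its marginal on times $t+1,\dots,t+\ell$. The set $\cS$ is shift invariant. By stationarity, the expected value $e_N$ of $\rho_t$ at the empirical law of the network does not depend on $t$.

Condition on $x_0$ and put $m_1^N=ax_0+W\varphi(x_0)$. By \eqref{eq:apriori}, $\norm{m_1^N}\le R$ with probability tending to one. Let $\rho^N_t$ be the value of $\rho_t$ at the law of a uniformly chosen coordinate of $m^N+\mathbf U$. Lemma \ref{lem:shadow} and the law of large numbers give $e_N=\E\rho_t^N+o(1)$ for each fixed $t$.

Pass to any subsequence along which $(\rho_t^N)_{t\geq0}$ converges in law, say to $(\rho_t^\infty)_{t\geq0}$. Each point in the support of the limit is the sequence of distances of some limit orbit, and so tends to zero by Proposition \ref{prop:gauss}. Hence $\lim e_N=\E\rho_t^\infty$ for all $t$, and the right-hand side tends to zero as $t\to\infty$.
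\end{proof}

\section{Application to the Lyapunov spectrum}

\subsection{The single-site equations}

\begin{lemma}\label{lem:site}
For $\eta>0$, the equations \eqref{eq:site} have a unique bounded positive semidefinite solution. The function $f(\lambda,\cdot)$ extends holomorphically to $\re\eta>0$.
\end{lemma}
\begin{proof}
We follow \cite{HRS}. The Earle--Hamilton theorem \cite{EH} concerns a holomorphic self-map of a bounded domain in a Banach space whose image is at positive distance from the complement. It states that such a map has a unique fixed point, to which all iterates converge.

Let $\kappa=\re\eta>0$. Let $\Omega$ be the interior of the set of pairs of complex operators with $\re\Sigma_j\succeq-\kappa/2$ and $\norm{\Sigma_j}\le1+2g^2/\kappa$. On $\Omega$ we have $\re\sG^{-1}\succeq\kappa/2$, so $\norm\sG\le2/\kappa$ and $\re\sG\succeq0$. The theorem therefore applies to the map defined by \eqref{eq:site}.

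The iterates starting from $(0,0)$ are holomorphic and locally bounded in $\eta$, so their limit is holomorphic. For real $\eta$ they are positive semidefinite, by the Schur complement formula. Any positive semidefinite solution has norm at most $g^2/\eta$ and so lies in $\Omega$.
\end{proof}

In the rest of this subsection and in the next, we assume that $\cS$ has a single element. Proposition \ref{prop:genus} and Theorem \ref{thm:exchange}(2) then imply the following.
\begin{itemize}
\item[$(\ast)$] The normalised trace of any word in $W$, $W^\top$ and the $D_t$ converges in probability to its sum over atomic pairings, where a vertex carrying $D_{t_1},\dots,D_{t_j}$ contributes $\E\prod_i\varphi'(X_{t_i})$.
\end{itemize}

As in \cite{Clark}, consider the operator $(\bK v)_t=e^\lambda v_{t+1}-M_tv_t$ on $\ell^2(\bZ;\bR^N)$. The functional $\tau(B)=N^{-1}\E\Tr[B]_{0,0}$ is a trace on norm limits of bounded stationary banded operators. Set
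\begin{gather*}
u_N(\lambda,\eta)=\tfrac12\tau\log(\eta^2+\bK\bK^\top),\\
f_N(\lambda,\eta)=\partial_\lambda u_N(\lambda,\eta)=e^\lambda\tau\big(\sS\bK^\top(\eta^2+\bK\bK^\top)^{-1}\big).
\end{gather*}

\begin{proposition}\label{prop:resolvent}
For all $\lambda\in\bR$ and $\eta>0$, we have $f_N(\lambda,\eta)\to f(\lambda,\eta)$.
\end{proposition}
\begin{proof}
Let $\mathbf D=\bigoplus_tD_t$, so that $\bK=\sA-W\mathbf D$. The operator $\bK^\top(\eta^2+\bK\bK^\top)^{-1}$ is the $(2,1)$ block of $(\mathsf B+\mathbf X)^{-1}$, where
\[
\mathsf B=\begin{pmatrix}\eta&\sA\\-\sA^\top&\eta\end{pmatrix},\qquad\mathbf X=\begin{pmatrix}0&-W\mathbf D\\\mathbf DW^\top&0\end{pmatrix}.
\]
For large $\eta$, expand this inverse in powers of $1/\eta$. The series converges uniformly in $N$, and each block entry of each term is a finite sum of words, to which $(\ast)$ applies. The normalised traces of the block entries thus converge to the entries of $\E\sG$. Here $\sG$ is the sum over atomic pairings in which the vertex where the word starts and ends is left unaveraged. A word of length $n$ has at most $2^n$ atomic pairings, so this series converges and $\norm\sG\le2/\eta$ for large $\eta$.

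Split a pairing at the partner of the first $\mathbf X$. The part enclosed by this pair is a copy of $\sG$ based at a new vertex, which is averaged. The part after it is a copy of $\sG$ based at the starting vertex. As $W$ can only be paired with $W^\top$, this gives
\[
\sG=\mathsf B^{-1}-\mathsf B^{-1}\begin{pmatrix}g^2\E\{\sD\sG_{22}\sD\}&0\\0&g^2\sD\,\E\{\sG_{11}\}\sD\end{pmatrix}\sG .
\]
This is \eqref{eq:site}, and the resulting pair $(\Sigma_1,\Sigma_2)$ lies in $\Omega$. The proposition follows for large $\eta$. Since $\mathsf B+\mathbf X-\eta$ is skew-adjoint, $f_N(\lambda,\cdot)$ is holomorphic on $\re\eta>0$ and bounded by $e^\lambda/\re\eta$. Vitali's theorem extends the convergence to all $\eta>0$.
\end{proof}

\subsection{Removing the regularisation}\label{sec:remove}

Let $\bar u_N(\lambda)=N^{-1}\sum_j\max(\lambda_j,\lambda)$. This function is convex, with right derivative $F_N$. At fixed $N$, the link between such sums and determinants of operators like $\bK$ is due to Deninger \cite{Den}. The next result makes it uniform in $N$, and supplies the exchange of limits assumed in \cite{Clark}.

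\begin{proposition}\label{prop:eta}
The function $u_N(\cdot,\eta)$ is convex and at least $\bar u_N$. For every $\lambda$,
\[
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\big(u_N(\lambda,\eta)-\bar u_N(\lambda)\big)=0 .
\]
\end{proposition}
\begin{proof}
Constants may depend on $\lambda$. Let $\bK_T$ be the part of $\bK$ in block rows $0,\dots,T-1$ and block columns $0,\dots,T$, and put
\[
u_{N,T}=\frac1{2NT}\E\log\det(\eta^2+\bK_T\bK_T^\top).
\]
Polynomial approximation of $\log(\eta^2+\cdot)$ gives $u_N=\lim_Tu_{N,T}$. By Fischer's inequality $Tu_{N,T}$ is subadditive, so the limit is also the infimum. The matrix $\bK_T$ is obtained from its value at $\lambda=0$ by multiplying block row $t$ by $e^{-\lambda t}$ and block column $t$ by $e^{\lambda t}$. By Cauchy--Binet, the determinant above is then a positive combination of exponentials in $\lambda$. This proves convexity.

Put $\hat J_t=e^{-\lambda t}J_t$, with $\hat J_0=1$, and write $\bK_T=(B\ L)$, where $B$ is block column $0$. The matrix $L$ is triangular with diagonal $e^\lambda$, and $\norm{L^{-1}}\le e^{CT}$. The blocks of $-L^{-1}B$ are $\hat J_1,\dots,\hat J_T$. Hence $\bK_T\bK_T^\top\succeq e^{-CT}$ and
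\begin{equation}\label{eq:thouless}
\det(\bK_T\bK_T^\top)=e^{2\lambda NT}\det\sum_{t=0}^T\hat J_t^\top\hat J_t .
\end{equation}
Keeping only the terms $t=0$ and $t=T$ gives $u_N\ge\bar u_N$.

For the upper bound, take $T=\ell^2$. The sum in \eqref{eq:thouless} is at most $e^{C\ell}\sum_{j=0}^\ell\hat J_{j\ell}^\top\hat J_{j\ell}$. For square matrices $A$ and $\Lambda\succeq1$,
\[
\det(1+A^\top\Lambda A)=\det\Lambda\,\det(\Lambda^{-1}+AA^\top)\le\det\Lambda\,\det(1+A^\top A).
\]
Applying this to the $\ell$ windows of length $\ell$ and using stationarity, we obtain
\begin{equation}\label{eq:upper}
u_N(\lambda,\eta)\le\lambda+\frac1{N\ell}\E\sum_j\log^+s_j(\hat J_\ell)+\frac C\ell+\eta^2e^{C\ell^2}.
\end{equation}

By $(\ast)$, the singular value distribution of $\hat J_\ell$ converges in probability to a deterministic, compactly supported law $\nu$. Let $0<\alpha<\nu((1,\infty))$ and $k=\lfloor\alpha N\rfloor$. Then $N^{-1}\log\norm{\wedge^k\hat J_\ell}$ converges to the integral of $\log$ over the top fraction $\alpha$ of $\nu$. This holds in mean, by the $L^2$ bound following \eqref{eq:det}. On the other hand, Theorem \ref{thm:exchange}(1) gives
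\[
\frac1{N\ell}\E\log\norm{\wedge^k\hat J_\ell}\le\frac1N\sum_{j\le k}(\lambda_j-\lambda)+\frac C\ell\le\bar u_N(\lambda)-\lambda+\frac C\ell .
\]
Letting $\alpha\uparrow\nu((1,\infty))$, we find
\[
\frac1\ell\int\log^+\mathrm d\nu\le\liminf_N\bar u_N(\lambda)-\lambda+\frac C\ell .
\]
This is trivially true as well when $\nu((1,\infty))=0$. With \eqref{eq:upper}, it gives $\limsup_N(u_N-\bar u_N)\le C/\ell+\eta^2e^{C\ell^2}$. Let $\eta\to0$ and then $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of the limit in Theorem \ref{thm:leak}]
Let $h>0$. By convexity, $f_N(\lambda,\eta)$ lies between the difference quotients of $u_N(\cdot,\eta)$ on $[\lambda-h,\lambda]$ and $[\lambda,\lambda+h]$. Propositions \ref{prop:resolvent} and \ref{prop:eta} then give
\begin{align*}
\limsup_NF_N(\lambda-h)&\le\liminf_{\eta\downarrow0}f(\lambda,\eta)\\
&\le\limsup_{\eta\downarrow0}f(\lambda,\eta)\le\liminf_NF_N(\lambda+h).
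\end{align*}
The $F_N$ are tight, and these inequalities hold for all $\lambda$ and $h$. Hence all subsequential limits coincide, and equal $\lim_\eta f(\lambda,\eta)$ at their continuity points.
\end{proof}

\subsection{Uniqueness for the mean-field equation}

\begin{proposition}\label{prop:unique}
The set $\cS$ has a single element if $a\le a_0(g,\sigma)$ or if $\sigma\ge2g/(1-a)$. For $a=0$ its covariance is $q\,\mathrm{Id}$.
\end{proposition}
\begin{proof}
Existence follows from Proposition \ref{prop:gauss}. Put $\Theta(Q)_{st}=g^2\E\{\varphi(X_s)\varphi(X_t)\}$, so that solutions satisfy $Q=\cL(\sigma^2\mathrm{Id}+\Theta(Q))$. For the supremum norm on entries, $\cL$ has norm $(1-a)^{-2}$. It suffices to show that the derivative of $\Theta$ has norm at most a constant less than $(1-a)^2$ on the segment joining two solutions.

\emph{Strong noise.} On this segment $Q\succeq\sigma^2\cL\,\mathrm{Id}$. Every principal submatrix $Q'$ of size one or two thus satisfies $Q'\succeq\sigma^2/(1+a)$. In a direction $E$, the derivative of the logarithm of the density of $\cN(0,Q')$ has standard deviation
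\[
2^{-1/2}\norm{Q'^{-1/2}EQ'^{-1/2}}_{\mathrm{Frob}}\le2\sqrt2\,\sigma^{-2}\max|E_{st}|.
\]
Since $|\varphi|\le1$, the derivative of $\Theta$ has norm at most $2\sqrt2g^2/\sigma^2<(1-a)^2$.

\emph{Weak leak.} Let $\theta=g^2/(g^2+\sigma^2)$ and $\mathcal V(v)=\sigma^2+g^2\E\varphi(\sqrt vZ)^2$. From $0\le x\varphi(x)\varphi'(x)\le\varphi(x)^2$ we get
\[
0\le v\mathcal V'(v)\le\mathcal V(v)-\sigma^2\le\theta\mathcal V(v).
\]
So $\mathcal V$ is a $\theta$-contraction in the variable $\log v$, and has a unique fixed point $q$.

For $a\le1/2$, every solution satisfies $Q_{tt}\ge\sigma^2$ and $Q_{s+1,t+1}=\sigma^2\mathbf 1_{s=t}+\Theta(Q)_{st}+\mathcal O(a)$, uniformly. Taking suprema on the diagonal gives $Q_{tt}=q+\mathcal O(a)$. As $\varphi$ is odd, the Hermite expansion bounds the correlation of $\varphi(X_s)$ and $\varphi(X_t)$ in absolute value by that of $X_s$ and $X_t$. Thus $|\Theta(Q)_{st}|\le\theta|Q_{st}|+\mathcal O(a)$, and $Q_{st}=\mathcal O(a)$ off the diagonal.

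At $q\,\mathrm{Id}$, the derivative of $\Theta$ multiplies diagonal entries by $\mathcal V'(q)\le\theta$. It multiplies the other entries by $g^2(\E\varphi'(\sqrt qZ))^2\le(q-\sigma^2)/q\le\theta$. The derivatives of $\varphi$ are bounded, so the norm on the segment is at most $\theta+\mathcal O(a)$. This suffices for small $a$.
\end{proof}

\subsection{The network without leak}\label{sec:noleak}

\begin{proof}[Proof of Theorem \ref{thm:noleak}]
Let $z=e^\lambda$, so that $\sA=z\sS$. The map defined by \eqref{eq:site} preserves multiples of the identity, so $\Sigma_1=p$ and $\Sigma_2=r$ are non-negative scalars. With $\Xi=z^2+(\eta+p)(\eta+rD^2)$, the equations read
\[
p=g^2(\eta+p)\,\E\frac{D^2}\Xi,\qquad r=g^2\,\E\frac{\eta+rD^2}\Xi,\qquad f=\E\frac{z^2}\Xi .
\]
Put $y=(\eta+p)r$, $\varepsilon=\eta(\eta+p)$ and $\kappa=g^2\E\{D^2/\Xi\}$. Then $\Xi=z^2+\varepsilon+yD^2$, and
\[
y=g^2(1-f),\qquad\varepsilon(1-\kappa)=\eta^2,\qquad y(1-\kappa)=g^2\varepsilon\,\E\Xi^{-1}.
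\]
It follows that $\varepsilon^2\le\eta^2(z^2+\varepsilon+g^2)$, so $\varepsilon\to0$ with $\eta$. Any limit point $\alpha$ of $1-f$ therefore satisfies
\[
\E\Big\{\frac{g^2D^2}{z^2+\alpha g^2D^2}\Big\}\le1,\qquad\text{with equality if }\alpha>0 .
\]
Hence $1-F(\lambda)$ vanishes if $e^{2\lambda}\ge g^2\E D^2$, and is otherwise the solution $\alpha$ of \eqref{eq:closed}. This function is continuous, and strictly decreasing where it is positive, so the quantiles converge.

The same value $\alpha$ maximises the concave function $\frac12\{\E\log(1+\alpha g^2D^2e^{-2\lambda})-\alpha\}$ on $\alpha\geq0$. The maximum vanishes for large $\lambda$ and has derivative $F(\lambda)-1$ in $\lambda$. At $\lambda=0$ it therefore equals $\int_0^\infty(1-F)$. Since $\lambda_1\le C$, this is the limit of $N^{-1}\sum_j\max(\lambda_j,0)$.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Results in Sections \ref{sec:genus} and \ref{sec:finite}}

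\begin{proof}[Proof of Lemma \ref{lem:minors}]
The bound $\bP(\norm W>3g)\le e^{-cN}$ is standard. The absolute value of a $k\times k$ minor has the law of $(g/\sqrt N)^k\chi_1\cdots\chi_k$, with independent chi variables, and $\E\chi_j^{-1/2}\le Cj^{-1/4}$. Its moment of order $-1/2$ is thus at most $C^k(N^k/k!)^{1/4}\le e^{CN}$. We conclude by Markov's inequality, a union bound over at most $4^N$ minors, and Borel--Cantelli.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
With $v=\tanh x$, we have $\varphi'(x)=1-v^2$ and $e^{-x^2/2}\mathrm dx\le C\,\mathrm dv$. Also $\sup_b\int_{-1}^1|v^2-b|^{-1/4}\mathrm dv<\infty$. Treating the cases $|p_0|\le2|p_1|$ and $|p_0|>2|p_1|$ separately, we get
\[
\int_\bR|p_0+p_1\varphi'(x)|^{-1/4}e^{-x^2/2}\mathrm dx\le C\max(|p_0|,|p_1|)^{-1/4}.
\]
Write $P=P_0+d_nP_1$ and integrate out $x_n$. Then apply induction to whichever of $P_0,P_1$ contains the largest coefficient.
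\end{proof}

\subsection{Results in Section \ref{sec:stationary}}

\begin{proof}[Proof of Lemma \ref{lem:shadow}]
The covariance of $U$ and the quantities $\Gamma$, $\Psi_t$ and $\E\Phi(m,m+\mathbf U)$ are defined for any sequence $m$, without reference to $W$. They are uniformly continuous in $m$ and in bounded $(\sigma_t)$, with a modulus independent of $N$. This follows by induction on $t$ from the Lipschitz bounds and the H\"older continuity of the matrix square root.

Replace $\phi_t(y_t)$ in \eqref{eq:aux} by $\phi_t(y_t)+\varepsilon\xi_t'$, with new standard Gaussian vectors $\xi_t'$, and add $\varepsilon^2\mathrm{Id}$ in the definition of $\Gamma$. When $\norm W\le3g$, this moves $y$ by $\mathcal O(\varepsilon)$ in mean, and moves the averaged orbit by an amount that vanishes with $\varepsilon$ uniformly. It is thus enough to treat the modified system, for which $\Gamma\succeq\varepsilon^2$.

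\emph{Step 1: Gaussian replicas.} Fix a deterministic sequence $m$, and let $\Gamma=LL^\top$ be the Cholesky factorisation. We build $k$ replicas in turn, with independent noises and the same $W$. Within a replica, put $Y_1=m_1+\sigma_1\xi_1$ and
\[
A_t=\phi_t(Y_t)-\Psi_t+\varepsilon\xi_t'.
\]
Let $e_t$ be the component of $A_t$ orthogonal to all previously constructed vectors $e$, including those of earlier replicas, scaled so that $\norm{e_t}=1$. Then set
\[
Y_{t+1}-m_{t+1}=a(Y_t-m_t)+\sum_{r\le t}L_{tr}We_r+\sigma_{t+1}\xi_{t+1}.
\]
Each $e$ is determined by the noises and the earlier vectors $We$. By Gaussian conditioning, as in \cite{Bolt}, the vectors $We$ are i.i.d.\ $\cN(0,g^2\mathrm{Id}_N)$ and independent of the noises. Given the earlier replicas, $Y$ therefore has exactly the law of $m+\mathbf U$.

Fix $\rho>0$. Call a replica \emph{accurate} if
\[
\max_t\Big\|A_t-\sum_{r\le t}L_{tr}e_r\Big\|\le\rho\quad\text{and}\quad|\Phi(m,Y)-\E\Phi(m,m+\mathbf U)|\le\rho .
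\]
Given the earlier replicas, the $N$ coordinate sequences of $A$ are independent, centred and uniformly sub-Gaussian. Outside an event of exponentially small probability, the normalised Gram matrix of the $A_t$ is thus close to $\Gamma$. Likewise, their projections onto the at most $kn$ vectors $e$ of earlier replicas are small. The Cholesky factor is uniformly continuous on bounded sets of matrices $\succeq\varepsilon^2/2$, and $\Phi(m,Y)$ obeys Gaussian concentration. So for $N\ge N_0(k)$, a replica is inaccurate with conditional probability at most $e^{-cN}$, where $c>0$ does not depend on $m$ or $k$. All $k$ replicas are inaccurate with probability at most $e^{-ckN}$.

\emph{Step 2: union bound.} The set $\{m:\max_{t\le n}\norm{m_t}\le R\}$ has a $\rho$-net with at most $e^{C_\rho N}$ points. Choose $k$ with $ck\ge C_\rho+1$, and use the same $k$ noises at every net point. With probability at least $1-e^{-N}$, every net point has an accurate replica. By Markov's inequality and Borel--Cantelli, almost surely for large $N$ this event has probability at least $1/2$ given $W$.

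\emph{Step 3: comparison.} Fix such a $W$, with $\norm W\le3g$, and any averaged orbit $m$ with $\norm{m_1}\le R$. Let $\hat m$ be a nearest net point, with associated vectors $\hat\Psi_t$. Let $Y$ be an accurate replica for $\hat m$, and let $y$ be the true trajectory with the same noise. Then
\begin{align*}
y_{t+1}-Y_{t+1}={}&a(y_t-Y_t)+W\big(\phi_t(y_t)-\phi_t(Y_t)\big)\\
&+W\Big(A_t-\sum_{r\le t}L_{tr}e_r\Big)+\big(a\hat m_t+W\hat\Psi_t-\hat m_{t+1}\big).
\end{align*}
The last two terms tend to zero with $\rho$, uniformly. Hence, with probability at least $1/2$, one of $k$ independent copies of $\Phi(m,y)$ lies within $o_\rho(1)$ of $\E\Phi(m,m+\mathbf U)$.

Given $W$, however, $\Phi(m,y)$ is a $CN^{-1/2}$-Lipschitz function of the noise. Its variance is $\mathcal O(1/N)$ uniformly in $m_1$, so all $k$ copies are within $\rho$ of their mean with probability tending to one. That mean is therefore within $o_\rho(1)$ of $\E\Phi(m,m+\mathbf U)$. Letting $\rho\to0$ and then $\varepsilon\to0$ along sequences proves the lemma.
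\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:first}]
The rows of $W$ are independent Gaussian vectors, and the map $y\mapsto h$ has Jacobian $(1-a^n)^N$. Writing $h^i\in\bR^n$ for the $i$-th coordinate sequence of $h$, we get
\[
\E_W\cZ(\mathrm dy)=(1-a^n)^{-N}\prod_{i=1}^N\gamma_{K(y)}(\mathrm dh^i).
\]
The matrix $K(y)$ stays in a compact set of positive definite matrices. Given $\varepsilon>0$, cover this set by finitely many small cells. For each cell, let $K'$ be a slight dilation of one of its points, so that $\gamma_K\le e^\varepsilon\gamma_{K'}$ and $\gamma_{K'}(e^u)\le e^\varepsilon\gamma_K(e^u)$ for all $K$ in the cell. By the exponential Markov inequality under $\gamma_{K'}^{\otimes N}$, each cell contributes at most $(1-a^n)^{-N}e^{(2\varepsilon-b)N}$ to the expected measure of the event. Markov's inequality and Borel--Cantelli give the claim for rational $b$, and monotonicity gives it for all $b$.
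\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:damp}]
Applying $\cL$ to the equation for $\Delta$ gives $\Delta_{tt}\ge\sigma^2$. With $A_k$ as in \eqref{eq:hermite}, put $\cA=\sum_{k\ge1}A_k\odot\Delta^{\odot(k-1)}$. This sum of positive semidefinite kernels converges, because its diagonal is at most $g^2/\sigma^2$. By Schur's product theorem,
\[
\nabla\Delta=\sigma^2\mathrm{Id}+\cA\odot\Delta,\qquad\nabla w\preceq\cA\odot w .
\]
Realise $\cA$ and $w$ as the Gram kernels of vectors $\zeta_t$ and $v_t$ in Hilbert spaces. For $0\le n\le t-r$, let
\[
\omega_n(t,r)=a^{t-r-n}\sum_{t>t_n>\dots>t_1\ge r}\zeta_{t_n}\otimes\dots\otimes\zeta_{t_1},
\]
and set $\omega_n(t,r)=0$ otherwise. Put $\kappa(t,r)=\sum_n|\omega_n(t,r)|^2$.

The kernel $\cL\,\mathrm{Id}$ is the sum over $r$ of the Gram kernels of $\omega_0(\cdot,r)$. The order-preserving map $Q\mapsto\cL(\cA\odot Q)$ sends the Gram kernel of $\omega_n(\cdot,r)$ to that of $\omega_{n+1}(\cdot,r)$. Iterating $\Delta=\sigma^2\cL\,\mathrm{Id}+\cL(\cA\odot\Delta)$ therefore gives
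\[
\sigma^2\sum_{r\le t}\kappa(t,r)\le\Delta_{tt}<\infty .
\]
As the harmonic series diverges, each $t$ has some $r\le t$ with $(t-r+1)\kappa(t,r)\le1/2$.

The inequality for $\nabla w$ means that there is a linear contraction $\Pi$ with $v_{t+1}=av_t+\Pi(\zeta_t\otimes v_t)$ for all $t$. Iterating from time $r$, we obtain
\[
v_t=\sum_{n=0}^{t-r}\Pi_n\big(\omega_n(t,r)\otimes v_r\big),
\]
where $\Pi_0=1$ and the maps $\Pi_n=\Pi(1\otimes\Pi_{n-1})$ are contractions. By Cauchy--Schwarz,
\[
w_{tt}\le(t-r+1)\,\kappa(t,r)\,w_{rr}\le\tfrac12w_{rr}.
\]
Thus $\sup_tw_{tt}\le\frac12\sup_tw_{tt}$. Since $w$ is bounded, it vanishes.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} G. Ben Arous and A. Guionnet. Large deviations for Langevin spin glass dynamics. \emph{Probab. Theory Related Fields} 102 (1995).
\bibitem{Bolt} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325 (2014).
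\bibitem{Clark} D. G. Clark. Lyapunov spectrum of random neural networks. arXiv:2610.12426 (2026).
\bibitem{Den} C. Deninger. Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents. \emph{J. Reine Angew. Math.} 651 (2011).
\bibitem{EH} C. J. Earle and R. S. Hamilton. A fixed point theorem for holomorphic mappings. \emph{Proc. Sympos. Pure Math.} 16 (1970).
\bibitem{EWA} R. Engelken, F. Wolf and L. F. Abbott. Lyapunov spectra of chaotic recurrent neural networks. \emph{Phys. Rev. Research} 5, 043044 (2023).
\bibitem{HRS} J. W. Helton, R. Rashidi Far and R. Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.} (2007).
\bibitem{JK} D. Jekel and S. Kunnawalkam Elayavalli. Upgraded free independence phenomena for random unitaries. Preprint (2024).
\bibitem{Kargin} V. Kargin. Lyapunov exponents of free operators. \emph{J. Funct. Anal.} 255 (2008).
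\bibitem{MSS} L. Molgedey, J. Schuchhardt and H. G. Schuster. Suppressing chaos in neural networks by noise. \emph{Phys. Rev. Lett.} 69, 3717 (1992).
\bibitem{MS} O. Moynot and M. Samuelides. Large deviations and mean-field theory for asymmetric random recurrent neural networks. \emph{Probab. Theory Related Fields} 123 (2002).
\bibitem{MHS} N. Mu\c{c}a Cirone, J. Hamdan and C. Salvi. Genus expansion for non-linear random matrix ensembles with applications to neural networks. arXiv:2407.08459 (2024).
\bibitem{Newman} C. M. Newman. The distribution of Lyapunov exponents: exact results for random matrices. \emph{Comm. Math. Phys.} 103 (1986).
\bibitem{SC} M. Samuelides and B. Cessac. Random recurrent neural networks dynamics. arXiv:math-ph/0612022 (2006).
\bibitem{SCS} H. Sompolinsky, A. Crisanti and H. J. Sommers. Chaos in random neural networks. \emph{Phys. Rev. Lett.} 61, 259 (1988).
\bibitem{Voi} D. Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.} 104 (1991).
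\bibitem{WT} G. Wainrib and J. Touboul. Topological and dynamical complexity of random neural networks. \emph{Phys. Rev. Lett.} 110, 118101 (2013).
\bibitem{WD} H. A. Wang and W. P. Dai. Full Lyapunov spectra of random neural networks, Part I: finite-time and asymptotic theory. arXiv:2610.14922 (2026).
\end{thebibliography}

\end{document}
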